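\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\renewcommand{\paragraph}{\subsubsection*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Idl}{\mathrm{Idl}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eqdef}{\coloneqq}

\begin{document}
\title[The Exact Length of Strongly Monotone Chains]{The Exact Length
of Strongly Monotone Chains over $\N^d$ and in Polynomial Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmitz and Sch\"utze (ICALP 2024) bound from above the length of
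controlled strongly monotone descending chains of downwards-closed
subsets of~$\N^d$, and estimate their bound by $n^{3^d(\lg d+1)}$ when
sizes grow by~$n$ at each step.  We determine the maximal length
exactly, for every dimension, control function, and initial size, and
we do the same for $\omega$-monotone chains.  When sizes grow by~$n$,
the two maxima are $(\Theta(dn))^{2^d-1}$ and $(\Theta(n))^{2^d-1}$,
with absolute implied constants.

Such chains amount to ascending chains of monomial ideals.  We also
solve the corresponding problem for arbitrary polynomial ideals, over
any field and under any strictly increasing control on the total
degrees of their generators.
\end{abstract}
\maketitle

\section{Introduction}

\paragraph{Descending Chains\nopunct} of downwards-closed subsets
of~$\N^d$ are finite.  This is why the backward coverability
algorithm~\cite{abdulla,finkel} terminates on vector addition systems
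(VAS) and on many of their extensions.  To obtain a running time, one
assumes that the chain is \emph{controlled}, meaning that its $k$th set
is described by numbers no larger than $g^k(n_0)$, and asks how long
the chain can be.  Without further assumptions the answer is
Ackermannian in~$d$.  For VAS this is far from the truth: by results of
Rackoff~\cite{rackoff} and Lipton~\cite{lipton}, shortest covering
executions have doubly exponential length in the worst case.

\paragraph{Monotonicity.}
Lazi\'c and Schmitz~\cite{lazic} explain the difference by a property
of the chains that come from VAS, called
\emph{$\omega$-monotonicity}.  A weaker property, \emph{strong
monotonicity}, only asks that the dimension of the part removed at each
step never increases.  It originates in the work of Novikov and
Yakovenko~\cite{novikov} on ascending chains of polynomial ideals, and
was used by Benedikt, Duff, Sharad, and Worrell~\cite{benedikt} for
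invertible polynomial automata.  Novikov and Yakovenko obtain a bound
$n^{d^{O(d^2)}}$ for the chains generated by a derivation of degree~$n$
in $d$ variables; Clemente~\cite{clemente} extends their analysis to
several derivations.

\paragraph{Upper Bounds from Thinness.}
K\"unnemann, Mazowiecki, Sch\"utze, Sinclair-Banks, and
W\k{e}grzycki~\cite{kunnemann} lowered Rackoff's bound to
$n^{2^{O(d)}}$ by counting \emph{thin} configurations; see
\cite{czerwinski} for a recent analogue in terms of geometric
dimension.  Schmitz and Sch\"utze~\cite{schmitz} carried this idea over
to all controlled strongly monotone chains over~$\N^d$.  Their main
theorem~\cite[Thm.~3.6]{schmitz} bounds the length of such a chain by
$L_d+1$, where
\begin{equation}\label{eq-L}
  L_0\eqdef0\;,\qquad
  L_i\eqdef L_{i-1}+\prod_{1\le j\le i}(d-j+1)
  \bigl(g^{L_{j-1}+1}(n_0)+1\bigr)\;.
\end{equation}
For the \emph{additive control} $g(x)=x+n$ with $n_0=n$, they deduce a
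bound of $n^{3^d(\lg d+1)}$ when $n,d\geq2$, and they use the same
bound for $\omega$-monotone chains.  To our knowledge these are the
best upper bounds for the two classes of chains, while the known lower
bound is the $n^{2^{\Omega(d)}}$ inherited from Lipton's construction.

\paragraph{Contributions.}
We close this gap.  In \S\ref{sec-main} we define two numbers $S_d$
and~$W_d$ by explicit recurrences, and prove that they are
\emph{exactly} the maximal lengths of controlled strongly monotone and
$\omega$-monotone chains, for all $d$, $g$, and~$n_0$ (see
Theorem~\ref{th-main}).  Moreover, $S_d$ is exactly the maximal number
of order ideals that can occur in a whole strongly monotone chain (see
Corollary~\ref{cor-ideals}).  For the additive control, with $d$ fixed
and $n\to\infty$,
\[
  S_d\sim 2\,n^{2^d-1}\prod_{1\le j\le d}j^{2^{j-1}}\;,\qquad
  W_d\sim 2\,n^{2^d-1}\prod_{1\le j\le d}j^{2^{d-j}}\;.
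\]
Uniformly in $n$ and~$d$, we have $S_d=(\Theta(dn))^{2^d-1}$ and
$W_d=(\Theta(n))^{2^d-1}$ (see Corollary~\ref{cor-add}).  Thus, for
fixed~$n$, a factor $\lg d$ in the exponent is unavoidable under strong
monotonicity and disappears under $\omega$-monotonicity.
Remark~\ref{rk-compare} compares $S_d$ with the
recurrence~\eqref{eq-L} itself.

In \S\ref{sec-poly} we pass from monomial ideals to arbitrary
polynomial ideals, homogeneous or not, with a control on total degrees.
We again find the exact maximal length, provided that $g(x)>x$ for
all~$x$ (see Theorem~\ref{th-poly}).  For the additive control it lies
between $2n^{2^d-1}$ and $2(n+2)^{2^d-1}$.  The resulting upper bounds
for coverability and for derivations are collected in
\S\ref{sec-apps}.  Our lower bounds concern the classes of chains; we
do not claim that they are attained by VAS or by derivations.

The proofs do not use thinness.  We attach to each set a counting
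polynomial, and show that a greedy chain uses it up as slowly as
possible.  Comparing with a greedy chain through Hilbert functions is
how Moreno Soc\'ias~\cite{moreno} and Aschenbrenner and
Pong~\cite{aschenbrenner} treat chains of ideals without any
monotonicity, where the extremal chain is lexicographic and of
Ackermannian length.  Our identity~\eqref{eq-expansion} is an analogue
of Gotzmann's representation of Hilbert polynomials~\cite{gotzmann}.
In \S\ref{sec-poly} we also borrow cones, as used by
Dub\'e~\cite{dube}, and Hermann's elimination of a variable by means of
a maximal minor~\cite{hermann}.

\section{Order Ideals and Descending Chains}\label{sec-prelim}

We use the definitions of~\cite{schmitz}; see~\cite{goubault} for the
standard facts on order ideals.  Throughout, $d\ge1$ and
$[d]\eqdef\{1,\dots,d\}$.

\paragraph{Order Ideals.}
Order $\N^d$ and $(\N\cup\{\omega\})^d$ component-wise, with $\omega$
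above every integer.  An \emph{order ideal} is the set of all vectors
of~$\N^d$ below some $I\in(\N\cup\{\omega\})^d$, and we identify it
with~$I$.  We write $\omega(I)\eqdef\{i\in[d]\mid I(i)=\omega\}$ and
$\dim I\eqdef|\omega(I)|$.  The \emph{size} $\|I\|$ is the largest
finite component of~$I$, or~$0$ if there is none.

Order ideals are \emph{irreducible}: an order ideal included in a
finite union of downwards-closed sets is included in one of them.  A
downwards-closed set $D\subseteq\N^d$ is the union of the finitely many
maximal order ideals that it includes.  These form its \emph{canonical
decomposition}, and $I\in D$ means that $I$ is one of them.  We let
$\|D\|\eqdef\max_{I\in D}\|I\|$, with $\|\emptyset\|\eqdef0$.

\paragraph{Monotone Chains.}
A descending chain $D_0\supsetneq\dots\supsetneq D_\ell$ of
downwards-closed sets has \emph{length}~$\ell$.  For $k<\ell$, an order
ideal $I\in D_k$ is \emph{proper at step~$k$} if $I\notin D_{k+1}$, or
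equivalently if $I\not\subseteq D_{k+1}$.  The chain is \emph{strongly
monotone} if, for each $I$ proper at a step~$k+1$, some $J$ proper at
step~$k$ has $\dim I\le\dim J$.  It is \emph{$\omega$-monotone} if $J$
can always be chosen with $\omega(I)\subseteq\omega(J)$.

\paragraph{Control.}
Fix $n_0\in\N$ and a non-decreasing function $g\colon\N\to\N$ with
$g(x)\ge x$ for all~$x$, and let
\[
  c_k\eqdef g^k(n_0)\;,\qquad b_k\eqdef c_k+1\;.
\]
The chain is \emph{$(g,n_0)$-controlled} if $\|D_k\|\le c_k$, that is
$\|D_k\|<b_k$, for all~$k$.

\section{Main Result}\label{sec-main}

Let $S_{-1}\eqdef W_{-1}\eqdef0$ and $S_0\eqdef W_0\eqdef1$, and define
for $1\le i\le d$
\begin{align}
  S_i&\eqdef S_{i-1}-\sum_{0\le j<i}\binom{d-j}{i-j}
       \sum_{S_{j-1}<k\le S_j}(-b_k)^{i-j}\;,\label{eq-S}\\
  W_i&\eqdef W_{i-1}-\sum_{0\le j<i}\binom{i}{j}
       \sum_{W_{j-1}<k\le W_j}(-b_k)^{i-j}\;.\label{eq-W}
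\end{align}
These numbers depend on $(g,n_0)$, and the $S_i$ also depend on~$d$.
After setting up a way of counting order ideals in
\S\ref{sub-count}, we build chains of lengths $S_d$ and~$W_d$ in
\S\ref{sub-greedy} and prove them optimal in \S\ref{sub-dom}.  The
recurrences are evaluated in \S\ref{sub-add}.

\subsection{Counting Order Ideals}\label{sub-count}

We count all the small order ideals inside a set, whether they are
maximal or not.  For $D$ downwards-closed and an integer $b>\|D\|$, let
\[
  \Idl_b(D)\eqdef\{I\text{ order ideal}\mid I\subseteq D
  \text{ and }\|I\|<b\}\;.
\]
This set is finite, and its maximal elements form the canonical
decomposition of~$D$.  For $\Omega\subseteq[d]$ and $0\le e\le d$, let
$\nu_\Omega(D,b)$ be the number of its elements with
$\omega(I)=\Omega$, and $\nu_e(D,b)$ the number of those with
$\dim I=e$.

\begin{lemma}[Change of threshold]\label{lem-shift}
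If $b'\ge b>\|D\|$, then
\begin{align*}
  \nu_\Omega(D,b')&=\sum_{\Omega'\supseteq\Omega}
     (b'-b)^{|\Omega'\setminus\Omega|}\,\nu_{\Omega'}(D,b)\;,\\
  \nu_e(D,b')&=\sum_{e'\ge e}\binom{e'}{e}(b'-b)^{e'-e}\,
     \nu_{e'}(D,b)\;.
\end{align*}
\end{lemma}
\begin{proof}
Given $I$ with $\|I\|<b'$, obtain $\hat I$ by replacing with~$\omega$
every component that is at least~$b$.  If $I\subseteq J\in D$, then $J$
has~$\omega$ in all those components, because $\|J\|<b$.  Hence
$I\subseteq D$ if and only if $\hat I\subseteq D$.  An order ideal of
size below~$b$ whose set of infinite components is
$\Omega'\supseteq\Omega$ equals $\hat I$ for exactly
$(b'-b)^{|\Omega'\setminus\Omega|}$ such~$I$ with $\omega(I)=\Omega$.
This proves the first formula.  Summing it over the sets~$\Omega$ of
cardinality~$e$ gives the second.
\end{proof}

By Lemma~\ref{lem-shift} and the binomial theorem, the polynomial
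\begin{equation}\label{eq-V}
  V_D(x)\eqdef\sum_{0\le e\le d}\nu_e(D,b)\,(x-b)^e
\end{equation}
does not depend on the choice of $b>\|D\|$.  We have $V_{\N^d}=x^d$ and
$V_\emptyset=0$.

Let $\mathcal M$ be a set of order ideals from the canonical
decomposition of~$D$, and let $b>\|D\|$.  \emph{Deleting $\mathcal M$
at threshold~$b$} produces the union~$D'$ of the order ideals in
$\Idl_b(D)\setminus\mathcal M$.  The members of~$\mathcal M$ are
maximal and irreducible, so none of them is included in~$D'$.
Therefore
\begin{equation}\label{eq-delete}
  \|D'\|<b\;,\qquad \Idl_b(D')=\Idl_b(D)\setminus\mathcal M\;,
\end{equation}
and the proper order ideals of the step from $D$ to~$D'$ are precisely
those in~$\mathcal M$.

\subsection{Greedy Chains}\label{sub-greedy}

\begin{definition}[Greedy chains]\label{def-greedy}
Start from $E_0\eqdef\N^d$.  As long as $E_{k-1}\ne\emptyset$, let
$e_k$ be the largest dimension of an order ideal included in~$E_{k-1}$,
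and obtain $E_k$ by deleting at threshold~$b_k$
\begin{itemize}
\item one $I\in E_{k-1}$ with $\dim I=e_k$, for a \emph{serial} greedy
  chain;
\item one $I\in E_{k-1}$ with $\omega(I)=\Omega$ for each
  $\Omega\subseteq[d]$ of cardinality~$e_k$, for a \emph{parallel}
  greedy chain.
\end{itemize}
\end{definition}

The parallel step is always possible.  Indeed, $\nu_\Omega(E_k,b)$
depends on~$\Omega$ only through~$|\Omega|$: this holds for~$E_0$ and
is preserved by Lemma~\ref{lem-shift} and by~\eqref{eq-delete}.  So for
each $\Omega$ of cardinality~$e_k$, some order ideal
$I\subseteq E_{k-1}$ has $\omega(I)=\Omega$, and by the choice of~$e_k$
so does any maximal one above it.

\begin{lemma}[Length of greedy chains]\label{lem-greedy}
A serial greedy chain is $(g,n_0)$-controlled and strongly monotone,
has length~$S_d$, and satisfies $e_k=d-i$ exactly when
$S_{i-1}<k\le S_i$.  A parallel greedy chain is $(g,n_0)$-controlled
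and $\omega$-monotone, has length~$W_d$, and satisfies $e_k=d-i$
exactly when $W_{i-1}<k\le W_i$.
\end{lemma}
\begin{proof}
Control follows from~\eqref{eq-delete}, and monotonicity from
$e_1\ge e_2\ge\cdots$.  The chain is strictly descending, hence finite,
and it can only stop at~$\emptyset$.

Let $w_e\eqdef1$ in the serial case and $w_e\eqdef\binom de$ in the
parallel case.  By~\eqref{eq-delete}, we have
$V_{E_{k-1}}-V_{E_k}=w_{e_k}(x-b_k)^{e_k}$.  Summing over all the steps
yields
\begin{equation}\label{eq-expansion}
  x^d=\sum_{k}w_{e_k}\,(x-b_k)^{e_k}\;.
\end{equation}
Let $X_i$ be the number of indices~$k$ with $e_k\ge d-i$.  Then
$X_{-1}=0$, and the coefficient of~$x^d$ in~\eqref{eq-expansion} gives
$X_0=1$.  For $1\le i\le d$, the coefficient of~$x^{d-i}$ gives
\[
  0=w_{d-i}(X_i-X_{i-1})+\sum_{0\le j<i}w_{d-j}\binom{d-j}{i-j}
    \sum_{X_{j-1}<k\le X_j}(-b_k)^{i-j}\;.
\]
In the serial case this is~\eqref{eq-S}.  In the parallel case it
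is~\eqref{eq-W}, because $\binom dj\binom{d-j}{i-j}=\binom di\binom ij$.
\end{proof}

\begin{example}
Take $d=2$, $g(x)=x+1$, and $n_0=0$.  One serial greedy chain begins
with
\begin{align*}
  E_0&=\{(\omega,\omega)\}\;,&
  E_3&=\{(0,3),(1,2),(\omega,1)\}\;,\\
  E_1&=\{(1,\omega),(\omega,1)\}\;,&
  E_4&=\{(0,3),(1,2),(4,1),(\omega,0)\}\;,\\
  E_2&=\{(0,\omega),(1,2),(\omega,1)\}\;,&
  E_5&=\{(0,3),(1,2),(4,1),(5,0)\}\;,
\end{align*}
and then loses the $14$ points of~$E_5$ one at a time.  Thus $S_2=19$.
The parallel greedy chain reaches $\{(0,3),(1,2),(2,1),(3,0)\}$ in
three steps, so $W_2=13$.  The bound of~\cite{schmitz} is $L_2+1=29$.
\end{example}

\subsection{Domination Lemma}\label{sub-dom}

An arbitrary chain need not be included in a greedy one, and it may
move on to lower dimensions earlier.  Its numbers of order ideals can
nevertheless be compared with the greedy ones at every step.

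\begin{lemma}[Domination]\label{lem-dom}
Let $D_0\supsetneq\dots\supsetneq D_\ell=\emptyset$ be a
$(g,n_0)$-controlled descending chain.
\begin{enumerate}
\item If it is strongly monotone and $(E_k)_k$ is a serial greedy
  chain, then $\nu_e(D_k,b_k)\le\nu_e(E_k,b_k)$ for all~$e$ and all
  $k\le\min(\ell,S_d)$.
\item If it is $\omega$-monotone and $(E_k)_k$ is a parallel greedy
  chain, then $\nu_\Omega(D_k,b_k)\le\nu_\Omega(E_k,b_k)$ for
  all~$\Omega$ and all $k\le\min(\ell,W_d)$.
\end{enumerate}
\end{lemma}

Monotonicity enters the proof through the following claim.

\begin{claim}\label{cl-top}
Let $I\subseteq D_k$ be an order ideal.  Then some $J$ proper at
step~$k$ satisfies $\dim I\le\dim J$ in case~(1), and
$\omega(I)\subseteq\omega(J)$ in case~(2).
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl-top}]
Let $k'\ge k$ be the last index with $I\subseteq D_{k'}$.  Since
$D_\ell=\emptyset$, we have $k'<\ell$.  Any $J'\in D_{k'}$ that
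includes~$I$ is proper at step~$k'$.  Starting from~$J'$, apply the
monotonicity assumption $k'-k$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-dom}]
We prove~(1) by induction on~$k$.  For $k=0$ it follows from
$D_0\subseteq E_0$.  Let $k>0$.  The formulas of Lemma~\ref{lem-shift}
have non-negative coefficients, so the induction hypothesis gives
\begin{equation}\label{eq-dom}
  \nu_e(D_{k-1},b_k)\le\nu_e(E_{k-1},b_k)\qquad\text{for all }e\;.
\end{equation}
Replacing $D_{k-1}$ by~$D_k$ cannot increase the left-hand side.
Replacing $E_{k-1}$ by~$E_k$ lowers the right-hand side by one if
$e=e_k$, and leaves it unchanged otherwise.  It is therefore enough to
show that, for $e=e_k$, the left-hand side is zero or strictly
decreases.

If it is not zero, then Claim~\ref{cl-top} provides an order ideal~$J$
proper at step~$k-1$ with $\dim J\ge e_k$.  This $J$ belongs to
$\Idl_{b_k}(D_{k-1})$ but not to $\Idl_{b_k}(D_k)$.  The right-hand
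side of~\eqref{eq-dom} vanishes for $e>e_k$, so $\dim J=e_k$, as
required.

For~(2), the same induction gives~\eqref{eq-dom} with $\nu_\Omega$ in
place of~$\nu_e$.  The greedy step lowers the right-hand side by one if
$|\Omega|=e_k$, and leaves it unchanged otherwise.  If the left-hand
side is not zero for such an~$\Omega$, then Claim~\ref{cl-top} provides
$J$ proper at step~$k-1$ with $\omega(J)\supseteq\Omega$.  As before
$\dim J\le e_k$, so $\omega(J)=\Omega$ and the left-hand side strictly
decreases.
\end{proof}

\begin{theorem}[Exact length functions]\label{th-main}
The maximal length of a $(g,n_0)$-controlled descending chain of
downwards-closed subsets of~$\N^d$ is exactly~$S_d$ among strongly
monotone chains, and exactly~$W_d$ among $\omega$-monotone chains.
\end{theorem}
\begin{proof}
Both values are attained, by Lemma~\ref{lem-greedy}.  Conversely, let
$D_0\supsetneq\dots\supsetneq D_\ell$ be a controlled chain of either
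kind.  Let $D'_k$ be the union of those $I\in D_k$ that are not
included in~$D_\ell$.  These order ideals form the canonical
decomposition of~$D'_k$, so $\|D'_k\|\le\|D_k\|$.  Every
$I\in D'_{k+1}$ is included in some $J\in D_k$, and then
$J\not\subseteq D_\ell$; hence $D'_{k+1}\subseteq D'_k$.  No proper
order ideal of the original chain is included in~$D_\ell$, so the two
chains have the same proper order ideals at each step.  Thus $(D'_k)_k$
is strictly descending, controlled, and of the same kind, and
$D'_\ell=\emptyset$.

Let $X$ be $S_d$ or~$W_d$, as appropriate.  If $\ell\ge X$, then
Lemma~\ref{lem-dom} and $E_X=\emptyset$ force $D'_X=\emptyset$, whence
$\ell=X$.
\end{proof}

The same number governs the total size of the decompositions.

\begin{corollary}[Number of order ideals]\label{cor-ideals}
At most $S_d$ distinct order ideals occur in the canonical
decompositions of the sets of a $(g,n_0)$-controlled strongly monotone
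descending chain over~$\N^d$, and this bound is attained.
\end{corollary}
\begin{proof}
For each order ideal~$I$ that occurs, let $\alpha(I)$ and $\beta(I)$ be
the first and last index~$k$ with $I\in D_k$.  List these order ideals
as $J_1,\dots,J_r$ by non-increasing dimension and, within one
dimension, by non-decreasing~$\beta$.  If $I\subsetneq J$ both occur,
then $\dim I\le\dim J$ and $\beta(J)<\alpha(I)$, so $J$ is listed
before~$I$.  The sets $C_j\eqdef J_{j+1}\cup\dots\cup J_r$ for
$0\le j\le r$ therefore form a descending chain of length~$r$, whose
only proper order ideal at step~$j$ is~$J_{j+1}$.  This chain is
strongly monotone.

To see that it is controlled, take $I\in C_j$ and let
$k\eqdef\alpha(I)$.  Since $\|I\|\le c_k$, it suffices to show that
$k\le j$.  If $k>0$, then $I\subsetneq J_p$ for some $J_p\in D_{k-1}$,
which is proper at step~$k-1$ of the original chain.  Each of the steps
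$0,\dots,k-2$ of that chain has a proper order ideal of dimension at
least $\dim J_p$.  These are distinct and listed before~$J_p$, so
$k\le p$.  As $I$ is maximal in~$C_j$, we also have $p\le j$.

Hence $r\le S_d$ by Theorem~\ref{th-main}.  A serial greedy chain has
$S_d$ distinct proper order ideals.
\end{proof}

\subsection{Explicit Bounds}\label{sub-add}

The alternating sums in \eqref{eq-S} and~\eqref{eq-W} can be estimated
by their terms with $j=i-1$.  In order to treat both at once, let
$(X_i,\mu_i)$ stand for either $(S_i,\,d-i+1)$ or $(W_i,\,i)$.

\begin{lemma}\label{lem-sandwich}
We have $X_1-X_0=\mu_1b_1$ and, for $1\le i<d$,
\[
  \mu_{i+1}\sum_{X_{i-1}<k\le X_i}(b_k-b_{X_{i-1}})
  \;\le\;X_{i+1}-X_i\;\le\;
  \mu_{i+1}\sum_{X_{i-1}<k\le X_i}b_k\;.
\]
\end{lemma}
\begin{proof}
The equality is the case $i=1$ of the recurrences.  For the
inequalities, consider a corresponding greedy chain.

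We first show by induction on $k\ge1$ that every $I\in E_k$ has
$\dim I\ge e_k-1$.  If $I\in E_{k-1}$, then $k>1$ and the induction
hypothesis applies.  Otherwise $I$ is not maximal in
$\Idl_{b_k}(E_{k-1})$.  We can then raise one of its components to the
next value in $\{0,\dots,b_k-1,\omega\}$ and obtain some
$I'\in\Idl_{b_k}(E_{k-1})$.  Since $I$ is maximal in~$E_k$, this $I'$
was deleted, and $\dim I\ge\dim I'-1=e_k-1$.

Let $p\eqdef X_{i-1}$ and $e\eqdef d-i$, and write $\nu_j$ for
$\nu_j(E_p,b_p)$.  By the above, all the maximal order ideals of~$E_p$
have dimension~$e$.  Every member of $\Idl_{b_p}(E_p)$ of
dimension~$e-1$ thus arises from a member of dimension~$e$ by replacing
one~$\omega$ with a value below~$b_p$.  Hence
\begin{equation}\label{eq-pure}
  0\le\nu_{e-1}\le e\,b_p\,\nu_e\;.
\end{equation}
Now compare~\eqref{eq-V} with
$V_{E_p}=\sum_{k>p}w_{e_k}(x-b_k)^{e_k}$.  The coefficients of~$x^e$
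and of~$x^{e-1}$ give $\nu_e=w_e(X_i-p)$ and
\[
  w_{e-1}(X_{i+1}-X_i)
  =e\,w_e\sum_{p<k\le X_i}b_k\;+\;\nu_{e-1}-e\,b_p\,\nu_e\;.
\]
We conclude by~\eqref{eq-pure}, since $e\,w_e/w_{e-1}=\mu_{i+1}$ in
both cases.
\end{proof}

\begin{corollary}[Additive control]\label{cor-add}
Let $g(x)=x+n$ and $n_0=n\ge1$.  Then
\[
  n^{2^d-1}\;\le\;\frac{S_d}{2\prod_{j=1}^d j^{2^{j-1}}}\;,\;
  \frac{W_d}{2\prod_{j=1}^d j^{2^{d-j}}}\;\le\;(n+2)^{2^d-1}\;.
\]
In particular,
\[
  (dn/2)^{2^d-1}\le S_d\le2\bigl(d(n+2)\bigr)^{2^d-1}\;,\qquad
  n^{2^d-1}\le W_d\le(2n+4)^{2^d-1}\;.
\]
\end{corollary}
\begin{proof}
Here $b_k=(k+1)n+1$.  By Lemma~\ref{lem-sandwich}, for $1\le i<d$,
\begin{equation}\label{eq-rec}
\begin{gathered}
  2n\mu_1\le X_1-X_0\le(2n+1)\mu_1\;,\\
  \mu_{i+1}\frac n2(X_i-X_{i-1})^2\le X_{i+1}-X_i\le
  \mu_{i+1}\sum_{1\le k\le X_i}\bigl((k+1)n+1\bigr)\;.
\end{gathered}
\end{equation}
Let $\pi_1\eqdef\mu_1$ and $\pi_{i+1}\eqdef\mu_{i+1}\pi_i^2$.  The
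lower bounds in~\eqref{eq-rec} give $X_i-X_{i-1}\ge2\pi_in^{2^i-1}$ by
induction.  The upper bounds give
$X_i\le Y_i\eqdef2\pi_i(n+2)^{2^i-1}$, also by induction: this holds
for $i=1$, and since $Y_i\ge2(n+2)$,
\[
  X_{i+1}\le\mu_{i+1}\Bigl(2Y_i+\frac n2Y_i(Y_i+3)\Bigr)
  =\frac{\mu_{i+1}Y_i^2}{2}\Bigl(n+\frac{3n+4}{Y_i}\Bigr)
  \le Y_{i+1}\;.
\]
The first statement follows, because $\pi_d=\prod_j\mu_j^{2^{d-j}}$ is
the product in the relevant denominator.

For~$W_d$, the inequality $j\le2^{j-1}$ yields
$1\le\pi_d\le2^{2^d-d-1}$.  For~$S_d$, we have
$(d/2)^{2^d-1}\le\prod_{j\le d}j^{2^{j-1}}\le d^{2^d-1}$.  The lower
bound here follows by induction on~$d$, using $d(d-1)/2\ge(d/2)^2$ for
$d\ge2$.
\end{proof}

\begin{remark}[Comparison with thinness]\label{rk-compare}
The exponent $3^d(\lg d+1)$ in~\cite{schmitz} comes from a generous
estimate of~\eqref{eq-L}.  For the additive control, with $d$ fixed and
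$n\to\infty$, one has $L_1\sim S_1$ and $L_{i+1}\sim(d-i)nL_i^2$,
whereas $S_{i+1}\sim(d-i)nS_i^2/2$.  Corollary~\ref{cor-add} thus shows
that~\eqref{eq-L} has the optimal degree $2^d-1$ in~$n$, and that it
exceeds the true maximum by a factor tending to $2^{2^{d-1}-1}$.
\end{remark}

\section{Chains of Polynomial Ideals}\label{sec-poly}

Let $K$ be a field and $R\eqdef K[x_1,\dots,x_d]$.  We call a chain
$\fa_0\subsetneq\dots\subsetneq\fa_\ell$ of ideals of~$R$
\emph{$(g,n_0)$-controlled} if each $\fa_k$ is generated by polynomials
of total degree at most~$c_k$.  We call it \emph{strongly monotone} if
the Krull dimensions
\[
  \dim(\fa_{k+1}/\fa_k)=\dim R/(\fa_k:\fa_{k+1})
\]
do not increase with~$k$.

When $\fa_k$ is spanned by the monomials with exponents outside~$D_k$,
this is the monotonicity of \S\ref{sec-prelim}.  Indeed,
$D_k\setminus D_{k+1}$ is covered by the order ideals~$I$ proper at
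step~$k$, and includes a translate of~$\N^{\omega(I)}$ for each of
them.  The control, however, now bears on total degrees.  The general
case does not reduce directly to the monomial one, because passing to
initial ideals does not preserve the control.

\emph{In this section we assume that $g(x)>x$ for all~$x$}, so that
$c_{k+1}\ge c_k+1$.  For other control functions, our result still
gives an upper bound upon replacing $g$ with $g+1$.

\subsection{Greedy Chains}

Define numbers $P_i$ and polynomials $h_i(z)$ by $P_{-1}\eqdef0$,
$h_0\eqdef1$, and
\begin{equation}\label{eq-P}
  P_i\eqdef P_{i-1}+h_i(1)\;,\qquad
  h_{i+1}\eqdef\frac{h_i-\sum_{P_{i-1}<k\le P_i}z^{c_k}}{1-z}\;.
\end{equation}
Each $h_i$ has coefficients in~$\N$ and degree at most~$c_{P_{i-1}}$.
This follows by induction: if $p=P_{i-1}$ and
$h_i=z^{a_1}+\dots+z^{a_r}$ with all $a_j\le c_p$, then
\begin{equation}\label{eq-h}
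  h_{i+1}=\sum_{1\le j\le r}
  \bigl(z^{a_j}+z^{a_j+1}+\dots+z^{c_{p+j}-1}\bigr)\;.
\end{equation}

\begin{lemma}\label{lem-poly-lower}
There is a $(g,n_0)$-controlled strongly monotone chain of monomial
ideals of~$R$ of length~$P_d$.
\end{lemma}
\begin{proof}
We start from $\fa_0\eqdef0$ and proceed in phases $i=0,\dots,d$.  At
the start of phase~$i$ we have built~$\fa_p$ for $p=P_{i-1}$.  It is
generated by monomials in $x_1,\dots,x_i$, and the monomials in these
variables that lie outside it are $u_1,\dots,u_r$, where
$\sum_jz^{\deg u_j}=h_i$.  List them by non-increasing degree, so that
the numbers $s_j\eqdef c_{p+j}-\deg u_j$ are positive and increasing.
For $1\le j\le r$, let $\fa_{p+j}\eqdef\fa_{p+j-1}+(f_j)$, where
$f_j\eqdef u_jx_{i+1}^{s_j}$ if $i<d$, and $f_j\eqdef u_j$ if $i=d$.
The chain is then controlled.

No $u_{j'}$ with $j'<j$ divides~$u_j$.  Hence no product of~$f_j$ with
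a monomial in $x_{i+1},\dots,x_d$ lies in~$\fa_{p+j-1}$.  On the other
hand, for $q\le i$, the monomial $x_qu_j$ lies in~$\fa_p$ or equals
some $u_{j'}$ with $j'<j$, so $x_qf_j\in\fa_{p+j-1}$.  Therefore
$(\fa_{p+j-1}:\fa_{p+j})=(x_1,\dots,x_i)$, and the chain is strictly
ascending and strongly monotone.

Finally, if $i<d$, the monomials in $x_1,\dots,x_{i+1}$ outside
$\fa_{p+r}$ are the $u_jx_{i+1}^s$ with $s<s_j$.  Their degrees are
counted by~$h_{i+1}$, according to~\eqref{eq-h}.
\end{proof}

\subsection{Progress Lemma}

Fix a $(g,n_0)$-controlled strongly monotone chain
$\fa_0\subsetneq\dots\subsetneq\fa_\ell$.  Extending scalars preserves
strict inclusions, degrees, and dimensions, so we may assume that $K$
is infinite.  We refer to~\cite{bruns} for the standard commutative
algebra used below.

Let $A_0\eqdef K[x_0,\dots,x_d]$, and let $\fb_k\subseteq A_0$ be
generated by the homogenisations of the elements of~$\fa_k$ of degree
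at most~$c_k$.  Then $\fb_k\subseteq\fb_{k+1}$, and setting $x_0=1$
maps $\fb_k$ onto~$\fa_k$.  Homogenisation may create components at
infinity, which can break strong monotonicity.  We shall remove them by
multiplying by~$x_0$, and count each multiplication as one unit of
time.

We are going to choose subrings
$A_0\supset A_1\supset\dots\supset A_d$, where $A_i$ is generated by
$d+1-i$ independent linear forms.  Recall that the \emph{rank} of an
$A_i$-module~$M$ is the dimension of the vector space
$M\otimes_{A_i}\operatorname{Frac}A_i$.

\begin{definition}[State]
Suppose that $A_0,\dots,A_i$ have been chosen.  A \emph{state of
level~$i$ at time~$t$} is a tuple $(k,m,H,Z)$ such that
\begin{enumerate}
\item $k,m\in\N$ satisfy $k\le\ell$ and $k+m\le t$;
\item $H$ is a homogeneous ideal of~$A_0$ generated in degrees at
  most~$c_t$, and setting $x_0=1$ maps $H$ onto~$\fa_k$;
\item $Z$ is a finite sum of \emph{cones} $A_qf$, each with $q\le i$
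  and with $f\in H$ homogeneous of degree at most~$c_t$;
\item the $A_i$-module $Q/Z$ is finitely generated, where
  $Q\eqdef H+x_0^m\fb_\ell$ is the \emph{target} of the state.
\end{enumerate}
The \emph{rank} of the state is the rank of $Q/Z$ over~$A_i$.
\end{definition}

Here $Z\subseteq H\subseteq Q$ are graded $A_i$-modules, and a state at
time~$t$ is also a state at every later time.  We write
\[
  \bar Z\eqdef\{f\in A_0\mid af\in Z
  \text{ for some non-zero }a\in A_i\}\;.
\]

\begin{lemma}[Progress]\label{lem-progress}
Let $(k,m,H,Z)$ be a state of level~$i$ at time~$t$, with target~$Q$
and positive rank.  There is a state $(k',m',H',Z')$ of level~$i$ at
time~$t+1$, with smaller rank and with target included in~$Q$, such
that either $Z'=Z$, or $Z'=Z+A_if$ for a homogeneous $f\notin\bar Z$ of
degree at most~$c_{t+1}$.
\end{lemma}

The following claim lets us find new cones while raising the degree by
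only one.

\begin{claim}\label{cl-gap}
If $H\not\subseteq\bar Z$, then $H\setminus\bar Z$ contains a
homogeneous element of degree at most $c_t+1$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl-gap}]
Suppose that all the homogeneous elements of~$H$ of degree at most
$c_t+1$ lie in~$\bar Z$.  We show that $\bar Z$ is an $A_p$-module for
$p=i,i-1,\dots,0$.  This is clear for $p=i$.  Assume it for some $p>0$,
write $A_{p-1}=A_p[y]$ with $y$ a linear form, and consider one of the
cones $A_qf$ of~$Z$.  If $q<p$, then $yA_qf\subseteq A_qf$.  If
$q\ge p$, then $yf\in\bar Z$ by our supposition, and so
$yA_qf\subseteq A_p\bar Z=\bar Z$.  Thus $yZ\subseteq\bar Z$, which
implies $y\bar Z\subseteq\bar Z$ by the definition of~$\bar Z$.

For $p=0$, we find that $\bar Z$ is an ideal.  It contains generators
of~$H$, so $H\subseteq\bar Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-progress}]
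Let $M\eqdef Q/H$ and $U\eqdef M\otimes_{A_i}\operatorname{Frac}A_i$.
This is a finite-dimensional vector space, on which $x_0$ acts
linearly.  There are three cases.

\smallskip\noindent\emph{Case 1: $H\not\subseteq\bar Z$.}
Add to~$Z$ the cone $A_if$ for an element~$f$ given by
Claim~\ref{cl-gap}.  We have $\deg f\le c_t+1\le c_{t+1}$, and the rank
drops by one.

\smallskip
In the other two cases $H\subseteq\bar Z$, so the rank of the state is
the dimension of~$U$.

\smallskip\noindent\emph{Case 2: $H\subseteq\bar Z$ and $x_0U\ne U$.}
Increase $m$ by one.  The target becomes $H+x_0Q$, and the rank becomes
the dimension of~$x_0U$, which is smaller.

\smallskip\noindent\emph{Case 3: $H\subseteq\bar Z$ and $x_0U=U$.}
Then $x_0$ acts bijectively on~$U$.  Consider any homogeneous ideal~$G$
with $H\subseteq G\subseteq Q$.  Let $\fa\subseteq R$ be its image
under $x_0=1$, and let $N\eqdef G/H$.  We show that
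\begin{equation}\label{eq-rank}
  N\text{ has positive rank}\iff
  \fa/\fa_k\text{ is non-zero of dimension }d-i\;.
\end{equation}
Choose $s$ so large that $x_0$ acts injectively on~$x_0^sN$.  The
module $x_0^sN$ has the same rank as~$N$.  Being finitely generated
over~$A_i$, it has positive rank exactly when its Krull dimension is
$d+1-i$.  Inverting~$x_0$ does not change that dimension, and produces
$N[x_0^{-1}]\cong(\fa/\fa_k)[x_0,x_0^{-1}]$.  This
proves~\eqref{eq-rank}.

Taking $G=Q$ shows that $k<\ell$ and $\dim(\fa_\ell/\fa_k)=d-i$.  By
strong monotonicity,
\[
  \dim(\fa_{k+1}/\fa_k)=\max_{k\le j<\ell}\dim(\fa_{j+1}/\fa_j)
  =\dim(\fa_\ell/\fa_k)=d-i\;.
\]
Taking $G=H'\eqdef H+x_0^m\fb_{k+1}$ now shows that $H'/H$ has positive
rank.  The $A_i$-torsion elements of $H'/H$ form an $A_0$-submodule,
and $x_0^m\fb_{k+1}$ has homogeneous generators of degrees at most
\[
  m+c_{k+1}\le c_{k+m+1}\le c_{t+1}\;.
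\]
One such generator~$f$ is therefore not torsion modulo~$H$, and in
particular $f\notin\bar Z$.  Then $(k+1,m,H',Z+A_if)$ is a state at
time~$t+1$, with the same target and with rank smaller by one.
\end{proof}

\subsection{Exact Length}

For a finitely generated graded free module~$F$, let $h_F(z)$ be the
sum of $z^{\deg v}$ over the elements~$v$ of a homogeneous basis.
Write $h\preceq h'$ if $h'-h$ has non-negative coefficients.  The next
lemma plays the role of Lemma~\ref{lem-dom}.

\begin{lemma}[Domination for modules]\label{lem-embed}
The subrings $A_i$ can be chosen so that, for each $0\le i\le d$, there
is a state of level~$i$ at time~$P_{i-1}$ whose module $Q/Z$ embeds,
preserving degrees, into a finitely generated graded free
$A_i$-module~$F$ with $h_F\preceq h_i$.
\end{lemma}
\begin{proof}
For $i=0$, take the state $(0,0,\fb_0,0)$ and $F=A_0$.  Suppose that we
have such a state at a level $i<d$, and regard $Q/Z$ as a submodule
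of~$F$.  Its rank is at most $h_i(1)=P_i-P_{i-1}$.  Iterating
Lemma~\ref{lem-progress} thus yields a state $(k',m',H',Z')$ of rank
zero at time~$P_i$, with target $Q'\subseteq Q$ and with
\[
  Z'=Z+A_if_1+\dots+A_if_s\;.
\]
The $f_j$ are linearly independent over~$A_i$ modulo~$Z$, and
$\deg f_j\le c_{t_j}$ for distinct times $t_j$ with
$P_{i-1}<t_j\le P_i$.

Since $Q'/Z'$ has rank zero, the submodule $Q'/Z$ of~$F$ has rank~$s$.
We can therefore choose $s$ basis elements of~$F$, spanning a summand
$F_1$, such that the coordinate projection $\rho\colon F\to F_1$ is
injective on~$Q'/Z$.  It induces an embedding
\[
  Q'/Z'\hookrightarrow C\eqdef F_1/\rho(Z'/Z)\;.
\]
The module~$C$ is the cokernel of a graded $s\times s$ matrix, whose
determinant~$\Delta$ is homogeneous, non-zero, and annihilates~$C$
(with $\Delta=1$ if $s=0$).  As $K$ is infinite, a linear change of
coordinates gives $A_i=A_{i+1}[y]$ with $\Delta$ monic in~$y$ up to a
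scalar.  Then $C$ is finitely generated over~$A_{i+1}$.  So is its
submodule $Q'/Z'$, and hence $(k',m',H',Z')$ is a state of level~$i+1$
at time~$P_i$.

The module~$C$ has projective dimension at most one over~$A_i$.  By the
Auslander--Buchsbaum formula, it is zero or has depth at least
$d-i=\dim A_{i+1}$.  Its depth is the same over~$A_{i+1}$, so by the
same formula $C$ is a graded free $A_{i+1}$-module.  Computing its
Hilbert series over both rings gives
$h_C=(h_{F_1}-\sum_jz^{\deg f_j})/(1-z)$.  By~\eqref{eq-P},
\[
  h_{i+1}-h_C=\sum_{1\le j\le s}\frac{z^{\deg f_j}-z^{c_{t_j}}}{1-z}
  +\frac{(h_i-h_{F_1})-\sum_{t}z^{c_t}}{1-z}\;,
\]
where $t$ ranges over the $h_i(1)-s$ times with $P_{i-1}<t\le P_i$ that
differ from all the~$t_j$.  The polynomial $h_i-h_{F_1}$ is a sum of
$h_i(1)-s$ powers of~$z$, with exponents at most~$c_{P_{i-1}}$.  The
right-hand side is thus a sum of terms $(z^a-z^c)/(1-z)$ with $a\le c$.
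Hence $h_C\preceq h_{i+1}$, and $C$ is the required free module.
\end{proof}

\begin{theorem}[Exact length function for polynomial ideals]
\label{th-poly}
Let $K$ be any field and assume that $g(x)>x$ for all~$x$.  The maximal
length of a $(g,n_0)$-controlled strongly monotone ascending chain of
ideals of $K[x_1,\dots,x_d]$ is exactly~$P_d$.  If $g(x)=x+n$ and
$n_0=n\ge1$, then
\[
  2n^{2^d-1}\le P_d\le2(n+2)^{2^d-1}\;.
\]
\end{theorem}
\begin{proof}
The length $P_d$ is attained, by Lemma~\ref{lem-poly-lower}.
Conversely, Lemma~\ref{lem-embed} provides a state of level~$d$ at
time~$P_{d-1}$ with rank at most $h_d(1)$.  By
Lemma~\ref{lem-progress}, there is a state $(k,m,H,Z)$ of level~$d$ and
rank zero at time~$P_d$.  Its module $Q/H$ is finitely generated and
torsion over the univariate polynomial ring~$A_d$, hence
finite-dimensional over~$K$.  Being graded, it is annihilated by a
power of~$x_0$.  Setting $x_0=1$ gives $\fa_\ell=\fa_k$, so
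$\ell=k\le P_d$.

For the estimate, we have $P_0=1$ and $P_1-P_0=c_1$, and
evaluating~\eqref{eq-h} at $z=1$ gives
\[
  \sum_{P_{i-1}<k\le P_i}(c_k-c_{P_{i-1}})\le P_{i+1}-P_i
  \le\sum_{P_{i-1}<k\le P_i}c_k\;.
\]
For $c_k=(k+1)n$, the inequalities~\eqref{eq-rec} therefore hold with
$X_i=P_i$ and $\mu_i=1$.  The two inductions in the proof of
Corollary~\ref{cor-add} apply with $\pi_i=1$.
\end{proof}

\section{Applications}\label{sec-apps}

We finish with the upper bounds that follow in the settings where the
two kinds of monotonicity were first observed.  In this section, $S_d$
and $W_d$ refer to the additive control $g(x)=x+n$ with $n_0=n\ge1$.

\subsection{Coverability in Vector Addition Systems and Affine Nets}

An \emph{affine net} is given by finitely many triples $(u,M,v)$ with
$u,v\in\N^d$ and $M\in\N^{d\times d}$.  Such a triple allows the
transition from any $s\ge u$ to $M(s-u)+v$.  The net is a VAS if every
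$M$ is the identity, \emph{strictly increasing} if every $M$ is
entry-wise at least the identity, and \emph{invertible} if every $M$ is
invertible over~$\mathbb Q$.

Given a target $t\in\N^d$, let $D_k$ be the set of configurations from
which no configuration $t'\geq t$ can be reached in at most $k$
transitions.  The backward coverability algorithm computes
$D_0\supsetneq\dots\supsetneq D_\ell$, or the complements of these
sets, and stops when $D_{\ell+1}=D_\ell$.

\begin{fact}[{\cite[Props.~4.7 and~4.10, Claim~4.16]{schmitz}}]
\label{fc-nets}
If the entries of~$t$ and of all the vectors~$u$ are at most~$n$, then
this chain is controlled by $g(x)=x+n$ and $n_0=n$.  It is
$\omega$-monotone for strictly increasing nets, and strongly monotone
for invertible nets.
\end{fact}

The case of VAS is due to Lazi\'c and Schmitz~\cite{lazic}.  Combining
Fact~\ref{fc-nets} with Theorem~\ref{th-main} and
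Corollaries~\ref{cor-ideals} and~\ref{cor-add} gives the following.

\begin{corollary}
Under the size assumption of Fact~\ref{fc-nets}, the length~$\ell$, and
hence the length of any shortest execution covering~$t$, is at most
\begin{itemize}
\item $W_d\le(2n+4)^{2^d-1}$ for VAS and strictly increasing affine
  nets, and
\item $S_d\le2(d(n+2))^{2^d-1}$ for invertible affine nets.
\end{itemize}
In all these cases, at most $S_d$ distinct order ideals occur in the
canonical decompositions of $D_0,\dots,D_\ell$.
\end{corollary}

\subsection{Ideals Generated by Derivations}

Let $\fa_0\subseteq K[x_1,\dots,x_d]$ be generated in degrees at
most~$n$, and take any set of $K$-derivations~$\partial$ with
$\deg\partial x_i\le n+1$ for all~$i$.  Let $\fa_{k+1}$ be generated
by~$\fa_k$ and all the sets $\partial\fa_k$.  By the Leibniz rule,
$\fa_k$ is generated in degrees at most $(k+1)n$.  As observed
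in~\cite{novikov,clemente}, the chain is strongly monotone: the
identity $q\,\partial f=\partial(qf)-f\,\partial q$ shows that
$(\fa_k:\fa_{k+1})\subseteq(\fa_{k+1}:\fa_{k+2})$.  By
Theorem~\ref{th-poly}, it becomes stationary after at most
$2(n+2)^{2^d-1}$ steps.

\end{document}
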